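\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Main Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\Kb}{\bar K}
\newcommand{\Hil}{\mathcal H}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\Der}{Der}

\title[Integrable Geodesic Flows without Separation of Variables]
{Killing Tensors and Integrable Geodesic Flows\\ without Separation of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

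\begin{abstract}
We derive an obstruction to separating the Hamilton-Jacobi equation by any canonical transformation that is algebraic in the momenta. If an analytic surface with a non-trivial Killing tensor of arbitrary valence admits such a separation, then its metric is of Liouville type, a simple wave, or differentially algebraic. The same holds if the geodesic flow linearises on a family of commutative algebraic groups. As an application we obtain analytic metrics on the two-sphere whose geodesic flows are integrable by a Killing tensor, but neither separable nor linearisable in this sense.
\end{abstract}

\maketitle

\section{Introduction}

A Hamiltonian system whose Hamilton-Jacobi equation separates is Liouville integrable. How far the converse is true is a basic question in the theory of separation of variables. If only coordinates on the configuration space are admitted, a separation of a geodesic flow is governed by Killing tensors of valence one and two. For constant sectional curvature, Sch\"obel expressed the relevant conditions by algebraic equations \cite{Schoebel}, and the orthogonal separation coordinates are now well understood \cite{SV,BKM}. Integrable systems which do not separate in this narrow sense are known \cite{PW,Snobl}.

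The situation changes once the new coordinates may depend on the momenta. The tops of Kowalevski and Goryachev-Chaplygin and the Toda lattice have integrals of higher degree, and all of them separate. This led Sklyanin to propose that separation of variables, understood generally enough, may be the most universal method for solving integrable systems \cite{Sklyanin}. The proposal has been pursued by means of spectral curves \cite{Hurtubise,SW}, of Nijenhuis and Haantjes operators \cite{FP,TT} and of Kowalevski's method \cite{MS}.

Some restriction on the transformation is needed, since action-angle variables separate every integrable system (cf.\ \cite{Hurtubise}). We impose a weak one. Call an analytic function on an open subset of $T^*M$ \emph{algebraic in the momenta} if it satisfies a non-trivial polynomial equation whose coefficients are polynomial in the momenta and analytic in the positions. Neither its degree nor its dependence on the positions is restricted. We show that even this freedom is very far from sufficient to separate all integrable geodesic flows.

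\begin{maintheorem}
Let $(M,g)$ be a connected real-analytic Riemannian surface with Hamiltonian $H$ and a non-trivial Killing tensor $F$ of any valence. Suppose that one of the following conditions holds locally, near some point of $T^*M$.
\begin{enumerate}
\item[(S1)] The Hamilton-Jacobi equation separates in canonical coordinates $\xi_i,\eta_i$ for which the two-forms $\dd\eta_i\wedge\dd\xi_i$, $i=1,2$, are algebraic in the momenta.
\item[(S2)] On the level $H=1$, the angle variable conjugate to $F$ is a finite sum $\sum_iT_i(\zeta_i,F)$, where all $\zeta_i$ and $\partial T_i/\partial\zeta_i$ are algebraic in the momenta.
\item[(S3)] A map which is algebraic in the momenta takes the geodesic flow to a non-constant linear flow on an algebraic family of commutative algebraic groups, parametrised by the values of $H$ and $F$.
\end{enumerate}
Then $(g,F)$ is of Liouville type, a simple wave, or differentially algebraic.
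\end{maintheorem}

The three classes are defined in section~\ref{sec:prelim}. The first is the classical one. In the second, the pointwise invariants of $F$ all depend on a single function. In the third, the differential invariants of $(g,F)$ of all orders generate a field of finite transcendence degree, which leaves no room for an arbitrary function. This has the following consequence.

\begin{maincorollary}
For every odd $m\geqslant3$ there are real-analytic metrics on $S^2$, arbitrarily $C^\infty$-close to the round one, which have a non-trivial Killing tensor of valence $m$ and satisfy none of {\rm(S1)}, {\rm(S2)}, {\rm(S3)} anywhere. All their geodesics are closed.

Moreover, for each $n\geqslant2$ the manifold $S^2\times T^{n-2}$ carries an analytic metric with $n$ independent Killing tensors in involution which are not separated by any canonical coordinates algebraic in the momenta.
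\end{maincorollary}

To our knowledge these are the first integrable geodesic flows proved to be non-separable when momentum dependent transformations are allowed. We point out three features of the result.

First, (S1) does not ask the coordinates themselves to be algebraic, nor the separation constants to be related to $F$. It includes all analytic point transformations, multivalued algebraic canonical transformations, and separations in which only $\xi_i$ and $e^{\eta_i}$ are algebraic. It also includes every separation along the eigenplanes of a Nijenhuis or Haantjes operator that is algebraic in the momenta.

Secondly, (S2) concerns a single energy level and allows any number of separation variables. So the obstruction is not removed by a change of time or by auxiliary variables. Condition (S3) covers Lax representations, algebraic in the momenta, which linearise the flow on Jacobians or Prym varieties.

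Thirdly, the obstruction is local. In this it differs from the known obstructions to bi-Hamiltonian structures near a Liouville torus \cite{BB}, which are read off from the Hamiltonian in action variables. Our examples are even symplectically conjugate to the round geodesic flow.

The proof treats the momenta as algebraic functions of the integrals. Their branch points are the Riemann invariants of the Killing equation found by Bialy and Mironov \cite{BM}. Separation forces the derivatives of these branch points to stay in a field of finite transcendence degree. For the examples we need a large supply of integrable metrics. Smooth families on $S^2$ with functional parameters go back to Kiyohara \cite{Kiyohara}. We use a flow of dispersionless Lax type, built from the fibrewise Hilbert transform of \cite{PU}. The idea of deforming an integrable system along such a flow by the Cauchy-Kovalevskaya theorem is taken from \cite{ABM}. What we claim as new about the resulting metrics is their non-separability.

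The paper is arranged as follows. Section~\ref{sec:prelim} fixes a normal form and the terminology, and section~\ref{sec:algebra} provides the differential algebra. In section~\ref{sec:kinds} we show that there are only two kinds of separated differentials. The obstruction is derived in section~\ref{sec:obstruction} and applied to the three conditions in section~\ref{sec:conditions}. The last section contains the examples.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Killing tensors}

We put $H=g^{ij}p_ip_j$ and identify a Killing tensor of valence $m$ with a real-analytic function $F$ on $T^*M$ which is a homogeneous polynomial of degree $m$ in the momenta and satisfies $\{H,F\}=0$. It is \emph{non-trivial} if it is not a constant multiple of a power of $H$. Dividing by a power of $H$, we assume throughout that $F$ is not divisible by $H$.

In an isothermal coordinate $z$ we have $F\equiv Ap_z^m+\bar Ap_{\bar z}^m$ modulo $H$. The equation $\{H,F\}=0$, taken modulo $H$, says that $A$ is holomorphic \cite{Kolokoltsov}. Away from the isolated zeros of $A$ we can make $A$ constant by a change of $z=x+iy$. This gives \emph{normal coordinates}, in which
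\begin{equation}
\label{eq:normal}
H=\frac{p_+p_-}{\lambda},\qquad F=\tfrac12\bigl(p_+^m+p_-^m\bigr)+HQ,\qquad p_\pm=p_1\pm ip_2 .
\end{equation}
Here $Q$ is a polynomial of degree $m-2$ in the momenta. We write $u=u(x,y)$ for the tuple consisting of $\lambda$ and the coefficients of $Q$. Normal coordinates are unique up to translations and a finite group of constant orthogonal maps.

\begin{lemma}
\label{lem:reflection}
Suppose that on an open set $F$ is invariant under a field of (possibly complex) orthogonal reflections of the fibres. Then, after a constant rotation of the normal coordinates, $F$ is even in $p_2$ and $\lambda=X(x)+Y(y)$.
\end{lemma}

\begin{proof}
A reflection has the form $p_+\mapsto cp_-$, $p_-\mapsto c^{-1}p_+$. Invariance of $F$ modulo $H$ gives $c^m=1$. So the reflection is real and constant, and after a rotation it is $p_2\mapsto-p_2$. Then $F=\Phi(x,y,p_1,H)$, with $\Phi$ polynomial in its last two arguments and $\Phi_{p_1}\neq0$. The Killing equation becomes
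\[
2p_1\Phi_x+2p_2\Phi_y+H\lambda_x\Phi_{p_1}=0 .
\]
Its part odd in $p_2$ gives $\Phi_y=0$. The even part then shows that $\lambda_x$ does not depend on $y$.
\end{proof}

\begin{definition}
The pair $(g,F)$ is
\begin{enumerate}
\item[(i)] \emph{of Liouville type} if the conclusion of lemma~\ref{lem:reflection} holds,
\item[(ii)] a \emph{simple wave} if the map $(x,y)\mapsto u$ has rank at most one,
\item[(iii)] \emph{differentially algebraic} if $u$ and all its partial derivatives generate a field of finite transcendence degree over $\C$.
\end{enumerate}
\end{definition}

By analytic continuation, each of these properties holds in all normal charts as soon as it holds in one. We may therefore always pass to a generic point.

\subsection{Separability}

Near a generic point of $T^*M$ the functions $x$, $y$, $h_1=H$ and $h_2=F$ are coordinates. We write $h=(h_1,h_2)$ and $\partial_a=\partial/\partial h_a$. The symbol $d$ denotes the differential in $x,y$ at fixed $h$, and $\dd$ the full differential. All functions may be complex valued and are extended holomorphically where needed.

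As $H$ and $F$ commute, the form $\alpha=p_1dx+p_2dy$ satisfies $d\alpha=0$. With $\theta_a=\partial_a\alpha$, the symplectic form $\omega$ and the Hamiltonian vector field $X_H$ obey
\begin{equation}
\label{eq:theta}
\omega=\dd h_1\wedge\theta_1+\dd h_2\wedge\theta_2,\qquad d\theta_a=0,\qquad\theta_1(X_H)=1,\qquad\theta_2(X_H)=0 .
\end{equation}
The \emph{angle variable conjugate to $F$} is a primitive of $\theta_2$ with respect to $d$.

The Hamilton-Jacobi equation \emph{separates} in analytic canonical coordinates $\xi_i,\eta_i$ if it has a complete integral $W_1(\xi_1,c)+W_2(\xi_2,c)$ with $c=(c_1,c_2)$. The equations $\eta_i=\partial W_i/\partial\xi_i$ then define a Lagrangian foliation on whose leaves $H$ is constant.

\begin{examples}
All three classes occur in the Main Theorem.
\begin{enumerate}
\item[(i)] For Liouville type, $p_1$ depends only on $(x,h)$ and $p_2$ only on $(y,h)$. Hence (S1) and (S2) hold.
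\item[(ii)] If $u$ is a function of $s=s(x,y)$, then $\theta_2=a\,dx+b\,dy$ with $a,b$ depending only on $(s,h)$. So $\theta_2=d(ax+by)-(xa_s+yb_s)\,ds$, and (S2) holds.
\item[(iii)] The metrics on $S^2$ obtained from the Goryachev-Chaplygin and Kowalevski tops by Maupertuis' principle \cite{BKF} are differentially algebraic. They satisfy (S2) with two hyperelliptic integrals.
\end{enumerate}
\end{examples}

\section{Some facts from differential algebra}
\label{sec:algebra}

\subsection{Fields and derivations}

Let $K$ be the field of meromorphic germs in $x,y$ at a point of a normal chart, and let $\A$ be an algebraic closure of $K(p_1,p_2)$. Since $H$ and $F$ have no common factor, $K[p_1,p_2]$ is integral over $K[h]$. So $\A$ is also an algebraic closure of $K(h)$. We denote by $\Kb$ and $\A_0$ the algebraic closures of $K$ and of $\C(h)$ in $\A$.

The derivations $\partial_x,\partial_y,\partial_1,\partial_2$ of $K(h)$ extend uniquely to $\A$. The germs algebraic in the momenta at a given point embed in $\A$, compatibly with these derivations. Conversely, finitely many elements of $\A$ can always be realised as holomorphic germs at a generic point. By differentiating minimal polynomials one sees that the elements annihilated by $\partial_x,\partial_y$ form $\A_0$, and those annihilated by $\partial_1,\partial_2$ form $\Kb$.

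Let $\Der$ be the $\Kb$-vector space of \emph{all} derivations of the abstract field $\Kb$ over $\C$. It contains the \emph{vector fields} $D=D^1\partial_x+D^2\partial_y$ with $D^i\in\Kb$, but is much larger. We extend each $\delta\in\Der$ to $\A$ by $\delta h=0$. By uniqueness of extensions, $\delta$ annihilates $\A_0$ and commutes with $\partial_1$ and $\partial_2$. All these derivations commute with the Galois group of $\A$ over $\Kb(h)$.

\subsection{Admissible operators}

Put $R=h_1^{1/2}$, $f=h_2/R^m$ and $E=2h_1\partial_1+mh_2\partial_2$. On $\Kb(p_1,p_2)$ the derivation $E$ is the Euler operator in the momenta. In particular $p_1$ and $p_2$ solve $ES=S$, whose general solution is $S=R\varphi(f)$.

Let $\Lambda$ be a linear differential operator in $\partial_1,\partial_2$ with coefficients in $\A_0$. On solutions of $ES=S$ we can eliminate $\partial_1$, so that $\Lambda$ acts on them as an operator
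\begin{equation}
\label{eq:reduced}
a_0+a_1\partial_2+\dots+a_N\partial_2^N,\qquad a_j\in\A_0 .
\end{equation}
We call $\Lambda$ \emph{admissible} if \eqref{eq:reduced} is non-zero. For example, $b_1\partial_1+b_2\partial_2$ is admissible whenever $(b_1,b_2)\neq0$. If $\Lambda$ is admissible, then so is $(\partial_2+a)\Lambda$ for every $a\in\A_0$.

\subsection{Moving branch points}

For $\delta\in\Der$ let $N_\delta\subset\A$ be the field generated by $\Kb(h)$ and the kernel of $\delta$ in $\A$. It is a Galois extension of $\Kb(h)$ and contains $\A_0$.

\begin{lemma}
\label{lem:branch}
Let $\delta\in\Der$ with $\delta u\neq0$. Then for one of the indices $i=1,2$ the following statements hold.
\begin{enumerate}
\item[(i)] For every admissible $\Lambda$, the elements $\delta^\nu\Lambda p_i$, $\nu\geqslant1$, are linearly independent over $\Kb$.
\item[(ii)] $p_i\notin N_\delta$.
\end{enumerate}
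\end{lemma}

\begin{proof}
The point $P=p/R$ is the generic point of the conic $H=1$ over $\Kb$, and $F(P)=f$. Consider a critical point of $F$ on this conic, with critical value $r\in\Kb$. For some $e\geqslant2$, the function $(f-r)^{1/e}$ is a local parameter there. Hence
\begin{equation}
\label{eq:puiseux}
p=R\bigl(c_0+c_1(f-r)^{1/e}+c_2(f-r)^{2/e}+\dots\bigr),\qquad c_j\in\Kb^2,\quad c_1\neq0 .
\end{equation}
Extend this expansion to an embedding of $\A$ in the field of Puiseux series in $f-r$ over the algebraic closure of $\Kb(R)$. The derivations $\partial_2=R^{-m}\partial_f$ and $\delta$ act termwise, with
\begin{equation}
\label{eq:termwise}
\delta\bigl(c(f-r)^s\bigr)=(\delta c)(f-r)^s-sc\,(\delta r)(f-r)^{s-1}.
\end{equation}

We claim that $\delta r\neq0$ for some critical value $r$. Let $\delta_0$ denote the action of $\delta$ on the coefficients of a polynomial in $p$. The equations $\delta h=0$ read
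\begin{equation}
\label{eq:deltap}
\delta_0H+\sum_iH_{p_i}\delta p_i=0,\qquad\delta_0F+\sum_iF_{p_i}\delta p_i=0 .
\end{equation}
So $\delta p_i$ is a rational function of $p$, homogeneous of degree one, with poles only on the lines where the Jacobian of $(H,F)$ vanishes. By \eqref{eq:normal} the lines $p_\pm=0$ are not among them. Each of them therefore meets the conic, in a critical point of $F$.

Suppose $\delta r=0$ for all critical values. By \eqref{eq:puiseux} and \eqref{eq:termwise}, $\delta p$ then has no poles, so it is linear in $p$. Since $\delta_0H$ is a multiple of $H$, the first equation in \eqref{eq:deltap} gives $\delta p_\pm=b_\pm p_\pm$ with $b_\pm\in\Kb$. The second one, taken modulo $H$, gives $b_+=b_-=0$. Hence $\delta_0H=\delta_0F=0$, which contradicts $\delta u\neq0$.

Now fix a critical point with $\delta r\neq0$ and an index $i$ for which the $i$-th component of $c_1$ is non-zero. By \eqref{eq:termwise}, $\delta^\nu p_i$ has order exactly $1/e-\nu$ in $f-r$ for $\nu\geqslant1$. As $r\notin\C$, every non-zero element of $\C(R,f)$ has order zero, and so has every non-zero element of its algebraic closure $\A_0$. If $\Lambda$ acts as \eqref{eq:reduced} with $a_N\neq0$, then $\delta^\nu\Lambda p_i$ has order $1/e-\nu-N$. These orders are distinct, which proves (i).

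An element of $\ker\delta$ involves only integer powers of $f-r$. Indeed, by \eqref{eq:termwise} the lowest non-integer power would produce a term that cannot cancel. So all of $N_\delta$ involves only integer powers, whereas $p_i$ does not. This proves (ii).
\end{proof}

\section{Two kinds of separated differentials}
\label{sec:kinds}

By a \emph{form} we now mean an expression $b_1dx+b_2dy$ with $b_1,b_2\in\A$. A K\"ahler differential $\Theta\in\Omega^1_{\A/\A_0}$ can be evaluated on each $\delta\in\Der$. In particular it determines the form $\Theta(\partial_x)dx+\Theta(\partial_y)dy$.

\begin{definition}
A form is
\begin{enumerate}
\item[(i)] \emph{abelian} if it is determined in this way by a closed K\"ahler differential,
\item[(ii)] \emph{classical} if its coefficients lie in $N_D$ for some non-zero vector field $D$,
\item[(iii)] \emph{decomposable} if it is a finite sum of abelian and classical forms.
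\end{enumerate}
\end{definition}

Thus an abelian form is the pullback of a closed algebraic one-form, depending algebraically on $h$, under a map algebraic in the momenta. For instance, $d\psi$ is abelian for every $\psi\in\A$. Classical forms are those which arise when a coordinate on $M$ is separated. Both the abelian and the decomposable forms are vector spaces over $\A_0$.

\begin{proposition}
\label{prop:kinds}
If $w,\zeta\in\A$ satisfy $dw\wedge d\zeta=0$, then $w\,d\zeta$ is classical or abelian.
\end{proposition}

\begin{proof}
We may assume $\zeta_x\neq0$. Put $\mu=\zeta_y/\zeta_x$. If $\mu\in\Kb$, then the vector field $D=\partial_y-\mu\partial_x$ annihilates $\zeta$ and $w$. Since $\zeta_x,\zeta_y\in\Kb(h,\zeta)$, the form is classical.

Suppose now that $\mu$ depends on $h$. We show that $w$ is algebraic over $\C(h,\zeta)$. Then $w\,d\zeta$ is closed already as a K\"ahler differential, and hence abelian. We use the classical counting argument of Poincar\'e and Siegel.

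Write $q=(x,y)$ and realise $\zeta,w$ as holomorphic functions near a generic point $(q^0,h^0)$. There $w=Y(\zeta,h)$ with $Y$ holomorphic. Let $\Sigma\subset\C^4$ be the graph of $Y$ and $o\in\Sigma$ the point corresponding to $(q^0,h^0)$. For $q$ near $q^0$, the threefold $\Sigma$ contains the smooth surface
\[
\Sigma_q=\bigl\{\bigl(h,\zeta(q,h),w(q,h)\bigr)\bigr\}.
\]
It passes through $o$ if $q$ lies on the curve $\gamma=\{q:\zeta(q,h^0)=\zeta(q^0,h^0)\}$. Since $\mu$ depends on $h$, the function $\zeta(\cdot,h')$ is non-constant on $\gamma$ for some $h'$ near $h^0$. So the $\Sigma_q$ with $q\in\gamma$ give infinitely many distinct germs at $o$.

The polynomial equations for $\zeta$ and $w$ over $K(h)$ show that the part of $\Sigma_q$ above a generic line through $h^0$ is a smooth branch of an algebraic curve of degree at most $b$, where $b$ is independent of $q$ and of the line.

Polynomials of degree at most $N$ on $\C^4$ form a space of dimension $\binom{N+4}4$. Vanishing on $\Sigma$ at $o$ to order greater than $bN$ imposes $\binom{bN+3}3$ linear conditions. For large $N$ some polynomial $G\neq0$ satisfies them. By B\'ezout's theorem $G$ vanishes on all the branches above, and hence on $\Sigma_q$ for each $q\in\gamma$. A non-zero holomorphic germ on $\Sigma$ has only finitely many irreducible factors. So $G$ vanishes on $\Sigma$, that is, $G(h,\zeta,w)=0$. As $h_1,h_2,\zeta$ are independent, $w$ is algebraic over $\C(h,\zeta)$.
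\end{proof}

\section{The obstruction}
\label{sec:obstruction}

In this section we prove the statement to which all three parts of the Main Theorem will be reduced.

\begin{theorem}
\label{thm:key}
If $\Lambda\alpha$ is decomposable for some admissible $\Lambda$, then $(g,F)$ is of Liouville type, a simple wave, or differentially algebraic.
\end{theorem}

\subsection{Abelian forms}

\begin{proposition}
\label{prop:abelian}
If $\Lambda\alpha$ is abelian for some admissible $\Lambda$, then $(g,F)$ is differentially algebraic.
\end{proposition}

\begin{proof}
Let $\Theta$ be a closed K\"ahler differential with $\Theta(\partial_x)=\Lambda p_1$ and $\Theta(\partial_y)=\Lambda p_2$. Since $\A$ is algebraic over $\Kb(h)$, there are finitely many $a_j\in\A$ and $c_j\in\Kb$ such that
\[
\Theta(\delta)=\sum_ja_j\,\delta c_j\qquad\text{for all }\delta\in\Der .
\]
The image $V$ of the $\Kb$-linear map $\Theta\colon\Der\to\A$ is thus finite-dimensional. Let $\mathcal N$ be its kernel and put
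\[
k=\{c\in\Kb:\delta c=0\text{ for all }\delta\in\mathcal N\}.
\]
Every derivation which annihilates the $c_j$ belongs to $\mathcal N$. So $k$ is algebraic over the field generated by the $c_j$, and has finite transcendence degree over $\C$. It suffices to show that $k$ contains the components of $u$ and is stable under $\partial_x$ and $\partial_y$.

Closedness of $\Theta$ gives
\begin{equation}
\label{eq:closed}
\delta\bigl(\Theta(\delta')\bigr)=\Theta\bigl([\delta,\delta']\bigr)\qquad\text{for }\delta\in\mathcal N,\ \delta'\in\Der .
\end{equation}
Hence each $\delta\in\mathcal N$ preserves $V$, and $V$ contains $\Lambda p_1$ and $\Lambda p_2$. By lemma~\ref{lem:branch}(i) this forces $\delta u=0$. So the components of $u$ lie in $k$.

The momenta are algebraic over $\C(u,h)$, so each $\delta\in\mathcal N$ also annihilates $\Lambda p_1=\Theta(\partial_x)$. By \eqref{eq:closed} we get $[\delta,\partial_x]\in\mathcal N$. For $c\in k$ this yields
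\[
\delta\partial_xc=[\delta,\partial_x]c+\partial_x\delta c=0 .
\]
Thus $\partial_xk\subset k$, and in the same way $\partial_yk\subset k$.
\end{proof}

\subsection{Redundancy of the classical forms}

For a vector field $D$ let $\Pi_D\colon\A\to N_D$ send each element to the average of its conjugates over $N_D$.

\begin{lemma}
\label{lem:average}
If $(g,F)$ is neither of Liouville type nor a simple wave, then $\Pi_D\alpha=0$ for every non-zero vector field $D$.
\end{lemma}

\begin{proof}
Let $\ell=\Pi_Dp_i$. As $N_D$ is Galois over $\Kb(h)$, the fields $N_D$ and $\Kb(p_1,p_2)$ are linearly disjoint over their intersection. The minimal polynomial of $p_i$ over $N_D$ therefore has coefficients in this intersection, and so $\ell\in\Kb(p_1,p_2)$. Like all conjugates of $p_i$, the element $\ell$ is integral over $\Kb[h]$ and satisfies $E\ell=\ell$. Hence $\ell$ is a polynomial in the momenta, and in fact a linear form.

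Suppose $\ell\neq0$. Since $(g,F)$ is not a simple wave, $Du\neq0$. By lemma~\ref{lem:branch}(ii) there is an automorphism $\sigma$ of $\A$ over $N_D$ with $\sigma p\neq p$. It fixes $\ell$, $H$ and $F$. If $\ell$ were a multiple of $p_+$ or $p_-$, then $\sigma$ would fix both, because $p_+p_-=\lambda H$. So $H=a\ell^2+\ell'^2$ for some $a\in\Kb$ and a linear form $\ell'$ independent of $\ell$. It follows that $\sigma\ell'=-\ell'$. Now $\sigma F=F$ says that $F$ is invariant under the reflection $(\ell,\ell')\mapsto(\ell,-\ell')$. By lemma~\ref{lem:reflection}, $(g,F)$ is of Liouville type, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:key}]
Assume that $(g,F)$ is neither of Liouville type nor a simple wave. Write
\[
\Lambda\alpha=\beta_0+\beta_1+\dots+\beta_l ,
\]
where $\beta_0$ is abelian and $\beta_j$ has coefficients in $N_{D_j}$ for $j\geqslant1$. If $l\geqslant1$, apply $1-\Pi_{D_l}$ to this equation.

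The left hand side is unchanged by lemma~\ref{lem:average}, since $\Pi_{D_l}$ commutes with $\Lambda$. The term $\beta_l$ disappears. The other classical terms remain classical, because each $N_{D_j}$ is Galois over $\Kb(h)$. Finally, $\Pi_{D_l}\beta_0$ is a finite average of conjugates of $\beta_0$ under automorphisms which fix $\A_0$ and commute with $\partial_x,\partial_y$. These conjugates are abelian.

We have thus lowered $l$ by one. By induction $\Lambda\alpha$ is abelian, and proposition~\ref{prop:abelian} applies.
\end{proof}

\section{The separability conditions}
\label{sec:conditions}

We now prove the Main Theorem. By theorem~\ref{thm:key} it is enough to show that each of its three conditions contradicts the assumption
\begin{equation}
\label{eq:assumption}
\Lambda\alpha\text{ is not decomposable for any admissible }\Lambda ,
\end{equation}
which is in force throughout this section.

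\begin{lemma}
\label{lem:integrals}
If $a\in\A$ satisfies $da\wedge\theta_2=0$, then $a\in\A_0$. In other words, every integral algebraic in the momenta is a function of $H$ and $F$.
\end{lemma}

\begin{proof}
Otherwise $\partial_2\alpha=\theta_2=w\,da$ with $w\in\A$. This form is closed, so it is decomposable by proposition~\ref{prop:kinds}.
\end{proof}

\subsection{The first condition}

Assume (S1) and put $\omega_i=\dd\eta_i\wedge\dd\xi_i$. The plane fields $\mathcal E_1=\ker\omega_2$ and $\mathcal E_2=\ker\omega_1$ are algebraic in the momenta. Let $\mathcal F$ be the Lagrangian foliation given by the complete integral. Its tangent planes contain $X_H$ and are sums of a line in $\mathcal E_1$ and a line in $\mathcal E_2$. There are three cases.

\subsubsection{$X_H$ lies in one of the two planes}
Say $X_H\in\mathcal E_1$. Contracting $\omega_1\wedge\omega_1=0$ with $X_H$ gives $\dd h_1\wedge\omega_1=0$. So
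\[
\omega_1=\dd h_1\wedge(\beta+\psi\,\dd h_2)
\]
with a form $\beta$ and $\psi\in\A$. As $\omega-\omega_1$ has rank two, \eqref{eq:theta} shows that $\beta=\theta_1-a\theta_2$ with $a\in\A$. Closedness of $\omega_1$ gives $d\beta=0$ and $\partial_2\beta=d\psi$. By lemma~\ref{lem:integrals} the first equation yields $a\in\A_0$. The second becomes $\partial_2(\partial_1-a\partial_2)\alpha=d\psi$, contrary to \eqref{eq:assumption}.

In the remaining cases the two components of $X_H$ are non-zero at a generic point. They span the tangent planes of $\mathcal F$, which are therefore algebraic in the momenta.

\subsubsection{$F$ is not constant on the leaves of $\mathcal F$}
On each level of $H$, the one-forms annihilating $X_H$ are spanned by $\theta_2$ and $\dd h_2$. So $\mathcal F$ is given there by $\theta_2+\psi\,\dd h_2=0$ with $\psi\in\A$. The Frobenius condition reads
\[
d\psi=\partial_2\theta_2+a\theta_2\qquad\text{for some }a\in\A .
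\]
Applying $d$ gives $da\wedge\theta_2=0$, so $a\in\A_0$. Hence $(\partial_2+a)\partial_2\alpha=d\psi$, contrary to \eqref{eq:assumption}.

\subsubsection{$F$ is constant on the leaves of $\mathcal F$}
Now $\mathcal F$ is given by $h=\text{const}$, and $\eta_i=Y_i(\xi_i,h)$. Writing $Y_{ia}=\partial Y_i/\partial h_a$, we have
\begin{equation}
\label{eq:omegai}
\omega_i=\dd h_1\wedge\theta_1^i+\dd h_2\wedge\theta_2^i+\psi_i\,\dd h_1\wedge\dd h_2,\qquad\theta_a^i=Y_{ia}\,d\xi_i .
\end{equation}
The functions $\psi_i$ and the coefficients of the closed forms $\theta_a^i$ lie in $\A$. Moreover $\theta_a=\theta_a^1+\theta_a^2$, so the matrix $(Y_{ia})$ is invertible.

Consider the slopes $s_i=Y_{i2}/Y_{i1}$. As ratios of $\theta_2^i$ and $\theta_1^i$, they lie in $\A\cup\{\infty\}$. Call $s_i$ \emph{fixed} if it lies in $\A_0\cup\{\infty\}$. If $s_i$ is not fixed, then $ds_i$ is a non-zero multiple of $d\xi_i$, and both forms $\theta_a^i$ are decomposable by proposition~\ref{prop:kinds}.

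If neither slope is fixed, then $\theta_2$ is decomposable. If only $s_1$ is fixed, choose $(b_1,b_2)\neq0$ in $\A_0^2$ with $b_1\theta_1^1+b_2\theta_2^1=0$. Then $(b_1\partial_1+b_2\partial_2)\alpha=b_1\theta_1^2+b_2\theta_2^2$ is decomposable. The same argument applies if only $s_2$ is fixed. All this is excluded by \eqref{eq:assumption}.

So both slopes are fixed. Then $\theta_a^1=\sum_bP_{ab}\theta_b$, where $P$ is a projector of rank one with entries in $\A_0$. By \eqref{eq:omegai}, closedness of $\omega_1$ gives
\[
d\psi_1=\partial_2\theta_1^1-\partial_1\theta_2^1=\Lambda\alpha,\qquad
\Lambda S=\sum_b\bigl(\partial_2(P_{1b}\partial_bS)-\partial_1(P_{2b}\partial_bS)\bigr).
\]
It remains to check that $\Lambda$ is admissible. Let $P$ act on one-forms in the $h$-plane. If $\Lambda$ is not admissible, then $\dd(P\,\dd S)=0$ for all $S=R\varphi(f)$. The coefficient of $\varphi''$ gives $\dd f\wedge P\,\dd f=0$. Replacing $P$ by $1-P$ if necessary, we get $P\,\dd f=0$. The coefficient of $\varphi'$ then gives $\dd f\wedge P\,\dd R=0$. So $P\,\dd R$ lies in both the kernel and the image of $P$, and vanishes. Hence $P=0$, which is impossible. Thus (S1) contradicts \eqref{eq:assumption}.

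\subsection{The second condition}

Under (S2) we have $\theta_2=\sum_iw_i\,d\zeta_i$ for $h_1=1$, where $w_i=\partial T_i/\partial\zeta_i$ and $\zeta_i$ are algebraic over $K(f)$ and $dw_i\wedge d\zeta_i=0$. By homogeneity,
\[
\theta_2=R^{1-m}\sum_iw_i\,d\zeta_i
\]
for all $h$. This form is decomposable by proposition~\ref{prop:kinds}, contrary to \eqref{eq:assumption}.

\subsection{The third condition}

In the present language, (S3) provides a commutative algebraic group $G$ over $\A_0$ and a point $\phi\in G(\A)$ with the following property. For each invariant one-form $\vartheta$ on $G$ the function $(\phi^*\vartheta)(X_H)$ is constant along geodesics, and for some $\vartheta$ it is non-zero.

Fix such a $\vartheta$. It is closed because $G$ is commutative, so the form $\phi^*\vartheta=b_1\theta_1+b_2\theta_2$ is abelian. By \eqref{eq:theta}, $b_1$ is a non-zero integral, and lemma~\ref{lem:integrals} gives $b_1\in\A_0$. Closedness now yields $db_2\wedge\theta_2=0$, so $b_2\in\A_0$ as well. Hence $(b_1\partial_1+b_2\partial_2)\alpha$ is abelian, contrary to \eqref{eq:assumption}. This completes the proof of the Main Theorem.\qed

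\begin{remark}
For a Lax matrix that is algebraic in the momenta and rational in the spectral parameter, the coefficients of the spectral curve are integrals in $\A$. Outside the three exceptional classes, lemma~\ref{lem:integrals} shows that the curve is defined over $\A_0$. A non-trivial linear motion of the eigenvector bundle on its Jacobian is then an instance of (S3).
\end{remark}

\section{Application}
\label{sec:application}

\subsection{A flow of Killing tensors}

Let $m\geqslant3$ be odd, and fix the orientation and conformal class of the round sphere. Functions on $T^*S^2\setminus0$ decompose into Fourier modes under rotation of the fibres. A function homogeneous of degree $m$ is a polynomial in the momenta if and only if its modes $k$ satisfy $|k|\leqslant m$ and $k\equiv m\bmod2$. The fibrewise Hilbert transform $\Hil$ multiplies the mode $k$ by $-i\operatorname{sign}k$. It is a real operator, and $\Hil^2=-1$ on functions with odd modes only.

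\begin{lemma}
\label{lem:modes}
Let $G$ have only odd modes, and let $B$ have only modes $l$ with $|l|\leqslant n$ and $l\equiv n\bmod2$. Then the modes of $\{\Hil G,B\}-\Hil\{G,B\}$ satisfy the same conditions as those of $B$.
\end{lemma}

\begin{proof}
In isothermal coordinates, a derivative in the positions preserves the mode and a derivative in the momenta shifts it by $\pm1$. So the bracket of modes $k$ and $l$ has modes $j=k+l\pm1\equiv n\bmod2$. If $|j|\geqslant n+2$, then $j$ and $k$ have the same sign, and the two terms cancel.
\end{proof}

Let $\rho$ be an odd entire function with real coefficients. For $H$ in the round conformal class and $F$ polynomial of degree $m$, consider the evolution
\begin{equation}
\label{eq:flow}
\begin{aligned}
\partial_\varepsilon H&=\{\Hil G,H\}-\Hil\{G,H\},\\
\partial_\varepsilon F&=\{\Hil G,F\}-\Hil\{G,F\},
\end{aligned}
\qquad G=H^{1/2}\rho\bigl(F/H^{m/2}\bigr).
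\end{equation}

\begin{proposition}
\label{prop:flow}
Let $H_0$ be the round Hamiltonian and $F_0$ one of its Killing tensors of valence $m$. For small $|\varepsilon|$, the system \eqref{eq:flow} has a solution $(H_\varepsilon,F_\varepsilon)$ with these initial data, jointly analytic in all variables. It satisfies $\{H_\varepsilon,F_\varepsilon\}=0$, and all geodesics of $H_\varepsilon$ are closed.
\end{proposition}

\begin{proof}
Since $m$ and $\rho$ are odd, $G$ has only odd modes. Lemma~\ref{lem:modes} with $n=0$ and $n=m$ shows that \eqref{eq:flow} is a system for the conformal factor of $H$ and the coefficients of $F$. Only finitely many modes of $G$ enter, and they depend analytically on the values of these unknowns. So it is an analytic first order evolution system. By the Cauchy-Kovalevskaya theorem it has unique local analytic solutions. By compactness they glue to a solution on $S^2$ for small $|\varepsilon|$.

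Put $C=\{H,F\}$. Then $\{G,H\}=-G_FC$ and $\{G,F\}=G_HC$, and the Jacobi identity gives
\[
\partial_\varepsilon C=\{\Hil G,C\}+\{\Hil(G_FC),F\}-\{H,\Hil(G_HC)\}.
\]
The right hand side is linear in $C$. By induction all $\varepsilon$-derivatives of $C$ vanish at $\varepsilon=0$, so $C=0$. It follows that $\partial_\varepsilon H=\{\Hil G,H\}$. The Hamiltonian $\Hil G$ is homogeneous of degree one, so it generates an isotopy of $T^*S^2\setminus0$. This isotopy conjugates the flows of $H_0$ and $H_\varepsilon$.
\end{proof}

\subsection{A transcendental deformation}

Let $L_1,L_2,L_3$ be the angular momenta on the unit sphere in $\mathbb R^3$. We choose
\[
F_0=L_1^{m-1}L_2,\qquad\rho(f)=\sum_{\nu\geqslant1}c_\nu f^{2\nu+1},
\]
where the real numbers $c_\nu$ are algebraically independent over $\Q$ and $|c_\nu|\leqslant1/\nu!$. Write the Gauss curvature of $H_\varepsilon$ as $\kappa_\varepsilon=1+\varepsilon\kappa'+O(\varepsilon^2)$.

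\begin{lemma}
\label{lem:transcendental}
The function $\kappa'$ and its partial derivatives in stereographic coordinates centred at $(1,0,0)$ generate a field of infinite transcendence degree over $\C$.
\end{lemma}

\begin{proof}
Identify the integrals of $H_0$ which are homogeneous of degree one with functions on the sphere $|L|=1$. For an odd function $G$ on this sphere, lemma~\ref{lem:modes} shows that $\{\Hil G,H_0\}=-2\sigma H_0$ for a function $\sigma$ on $S^2$. The corresponding variation of the curvature is $-(\Delta+2)\sigma$.

The linear map $G\mapsto\sigma$ is $\mathrm{SO}(3)$-equivariant. It is non-zero, hence injective, on the spherical harmonics of each odd degree. Indeed, otherwise $\Hil$ would map these harmonics to integrals. By equivariance it would then act on them as a real scalar, contradicting $\Hil^2=-1$. The kernel of $\Delta+2$ consists of the harmonics of degree one. So the variation of the curvature vanishes only if $G$ is linear in $L$.

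Consequently $\kappa'=\sum_\nu c_\nu\kappa'_\nu$, where the term $\kappa'_\nu$ belonging to $F_0^{2\nu+1}$ is non-zero. The series converges with all derivatives. In our stereographic coordinates $s,t$, the coefficients of $H_0$ and $F_0$ are rational functions over $\Q$, and hence so is $\kappa'_\nu$. Since $F_0$ vanishes on the fibre over the origin, the order of $\kappa'_\nu$ at the origin tends to infinity with $\nu$. So each Taylor coefficient of $\kappa'$ is a finite rational linear combination of the $c_\nu$, and every $c_\nu$ occurs in one of them. These coefficients therefore generate a field of infinite transcendence degree over $\Q$.

Suppose the lemma is false. Then there are a finitely generated field $k_0\subset\C$ and integers $a,b\geqslant1$ such that $\partial_s^a\kappa'$ is algebraic over $k_0(\partial_s^i\kappa':i<a)$ and $\partial_t^b\kappa'$ is algebraic over $k_0(\partial_t^j\kappa':j<b)$. The germs algebraic over
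\[
k_0\bigl(\partial_s^i\partial_t^j\kappa':i<a,\ j<b\bigr)
\]
then form a field stable under $\partial_s$ and $\partial_t$. So the $\Q$-algebra generated by all derivatives of $\kappa'$ has finite transcendence degree over $\Q$. The same holds for its image under evaluation at the origin, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Corollary]
We show that for all but countably many small $\varepsilon$ the pair $(H_\varepsilon,F_\varepsilon)$ belongs to none of the three classes.

At a point $(x_1,x_2,x_3)\in S^2$, the linear forms $L_1,L_2$ have squared lengths $1-x_1^2$ and $1-x_2^2$ and inner product $-x_1x_2$. A reflection preserving $F_0$ must preserve the kernels of both, since their multiplicities in $F_0$ differ. At a generic point these kernels are distinct and not orthogonal, so there is no such reflection. Furthermore, the functions
\[
(1-x_1^2)^{m-1}(1-x_2^2)\qquad\text{and}\qquad\frac{x_1^2x_2^2}{(1-x_1^2)(1-x_2^2)}
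\]
are pointwise invariants of $(H_0,F_0)$, and they are functionally independent. So $u$ has rank two at a generic point. Fix a point with both properties, lying in a normal chart. Both properties persist for small $\varepsilon$. Hence $(H_\varepsilon,F_\varepsilon)$ is neither of Liouville type nor a simple wave.

Near this point let $D_1^\varepsilon,D_2^\varepsilon$ be the coordinate vector fields of normal coordinates, chosen analytic in $\varepsilon$. Up to constant factors they are the real and imaginary parts of $A^{1/m}\partial_z$. For $\varepsilon=0$ their coefficients are therefore algebraic functions of $s,t$. The functions
\[
(D_1^\varepsilon)^i(D_2^\varepsilon)^j\,\frac{\kappa_\varepsilon-1}{\varepsilon},\qquad i,j\geqslant0,
\]
are analytic in $\varepsilon$, also at $\varepsilon=0$. By lemma~\ref{lem:transcendental} we can select among them an infinite sequence which is algebraically independent over $\C$ for $\varepsilon=0$.

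For any finite set of monomials in this sequence, linear independence at $\varepsilon=0$ is witnessed by a non-zero determinant of values at finitely many points. This determinant is analytic in $\varepsilon$ and so has only isolated zeros. There are countably many such sets. Hence the sequence remains algebraically independent for all but countably many small $\varepsilon$. For $\varepsilon\neq0$ its members are rational expressions in $\lambda$ and its derivatives. So for these $\varepsilon$ the pair $(H_\varepsilon,F_\varepsilon)$ is not differentially algebraic. The first part of the corollary now follows from the Main Theorem and proposition~\ref{prop:flow}.

Finally, take the product of such a sphere with a flat torus $T^{n-2}$, with the integrals $h=(H_\varepsilon,F_\varepsilon,p_3,\dots,p_n)$. Suppose they satisfy separation relations $\eta_i=Y_i(\xi_i,h)$ in canonical coordinates algebraic in the momenta. As in \eqref{eq:omegai}, on the level sets of $h$ we have
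\[
\theta_2=\sum_{i=1}^nY_{i2}\,d\xi_i .
\]
Each summand is closed. Each $Y_{i2}$ is algebraic in the momenta, because the $d\xi_i$ form a coframe. Now fix generic values of the torus coordinates and of $p_3,\dots,p_n$. By proposition~\ref{prop:kinds} the form $\theta_2$ on the sphere is then decomposable. This contradicts theorem~\ref{thm:key}.
\end{proof}

\end{document}
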